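\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ac}[1]{\overline{#1}}
\newcommand{\AGF}{A_{\Gamma|F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the arithmeticity of outer automorphism groups
of polycyclic-by-finite groups}
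\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baues and Grunewald that
$\Out(\Gamma)$ is arithmetic whenever $\Gamma$ is polycyclic-by-finite.
We let $\Aut(\Gamma)$ act on a quotient of finite rank of the group ring
$\bbZ\Gamma$, where a large arithmetic subgroup is directly visible.
We then apply a general criterion, proved here, for a quotient of a group of
integral matrices to be arithmetic.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $\Gamma$ be a polycyclic-by-finite group, that is, a group with a
polycyclic subgroup of finite index. Its inner automorphisms form a normal
subgroup $\Inn_\Gamma$ of $\Aut(\Gamma)$, with quotient $\Out(\Gamma)$.
Our purpose is to give a new proof of the following result
\cite[Theorem 1.1]{BG}.

\begin{theorem}[Baues--Grunewald]\label{main}
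If\/ $\Gamma$ is polycyclic-by-finite, then the group $\Out(\Gamma)$ is
arithmetic.
\end{theorem}

The word arithmetic has the same strict meaning as in \cite{BG}.
A \emph{$\bbQ$-group} is a Zariski-closed subgroup $\bG\le\GL(n,\bbC)$ defined
over $\bbQ$. Its \emph{arithmetic subgroups} are the subgroups of $\bG(\bbQ)$
which are commensurable with $\bG(\bbZ)=\bG\cap\GL(n,\bbZ)$, and an
\emph{arithmetic group} is a group isomorphic to one of these. Finite indices
and finite kernels therefore matter. A non-arithmetic group can have an
arithmetic subgroup of finite index \cite{GP}, or an arithmetic quotient with
finite kernel \cite{Deligne}.

Theorem \ref{main} was preceded by several partial results. Merzljakov
\cite{Merz} and Wehrfritz \cite{Wehr1} embedded $\Aut(\Gamma)$ into some
$\GL(n,\bbZ)$, and Wehrfritz \cite{Wehr2} did the same for $\Out(\Gamma)$.
Arithmetic groups occur in the descriptions of $\Aut(\Gamma)$ and
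$\Out(\Gamma)$ by Auslander \cite{Aus2} and Segal \cite[Chapter 8]{Segal},
\cite{Segal2}. The only proof of Theorem \ref{main} known to us is the
original one, which runs through Sections 2 to 11 of \cite{BG}. Der\'e and
Pengitore \cite{DP} have recently extended parts of it to solvable groups of
finite abelian ranks. They obtain the $S$-arithmeticity of a certain image of
$\Out(\Gamma)$, rather than of the group itself.

For a subgroup $G\le\bG(\bbQ)$, the Zariski-closure $\ac G$ is a $\bbQ$-group.
We call $G$ \emph{full} if it is an arithmetic subgroup of $\ac G$.
We shall deduce Theorem \ref{main} from the following criterion.

\begin{theorem}\label{quot}
Let $G\le\GL(n,\bbZ)$, and let $N$ be a polycyclic-by-finite normal subgroup
of $G$. Suppose that $G$ has a full subgroup $B$ such that $NB$ has finite
index in $G$. Then $G/N$ is an arithmetic group.
\end{theorem}

The case $B=G$ gives:

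\begin{corollary}
The quotient of an arithmetic group by a polycyclic-by-finite normal subgroup
is arithmetic.
\end{corollary}

\subsection{Outline of the proof and relation to earlier work}

In Section \ref{secring} we embed $\Gamma$ into the units of a ring
$R\cong\bbZ^r$ on which $\Aut(\Gamma)$ acts. The construction also yields a
characteristic subgroup $F$ which is unipotent in $R$ and has
abelian-by-finite quotient. In Section \ref{secaut} we consider the
automorphisms which are trivial on $\Gamma/F$. Together with $\Inn_\Gamma$
they generate a subgroup of finite index in $\Aut(\Gamma)$. The first key
observation is that the integral points of their Zariski-closure in
$\GL(r,\bbC)$ all preserve one and the same finite extension of $\Gamma$.
So a subgroup of finite index in these integral points preserves $\Gamma$.
This is the full subgroup $B$ required by Theorem \ref{quot}.

Theorem \ref{quot} is proved in Section \ref{secquot}. It is easy to divide by
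a unipotent-by-finite normal subgroup, and this reduces the problem to an
abelian-by-finite $N$. The second key observation is that a single cocycle,
defined on the whole of $G$, then gives a new embedding of $G$ in which $G$ is
full and $N$ is unipotent-by-finite.

The first observation replaces the algebraic structure on the automorphism
group of the algebraic hull, the nilpotent-by-finite supplements and the
unipotent shadows of \cite[Sections 3, 5, 7, 8]{BG}. The second replaces the
theory of algebraic groups of automorphisms and the repeated passage to finite
extensions in \cite[Sections 2.2, 10]{BG}. Finite normal subgroups of $\Gamma$
need no separate treatment. We also assume less than \cite{BG}: we use neither
the existence and uniqueness of the algebraic hull nor the residual finiteness
of $\Out(\Gamma)$. The linearity theorems of \cite{Merz,Wehr1,Wehr2} are not
used either.

Several ideas are borrowed. From \cite{BG} we keep the plan of supplementing
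$\Inn_\Gamma$ by an arithmetic group, and the idea of making the inner
automorphisms unipotent by a change of embedding \cite[Proposition 10.7]{BG}.
Our Proposition \ref{findex} is essentially \cite[Proposition 9.1]{BG}, with
the same use of cohomology. Subgroups of a given index are counted in
\cite[Proposition 4.10]{BG}, and congruence subgroups of unipotent groups
enter in \cite[Lemma 10.6]{BG}, much as they do here. Section \ref{secring} is
a variant of the classical constructions of integral representations. The use
of powers of an ideal in the group ring goes back to Swan \cite{Swan} (see
also \cite[Chapter 5]{Segal}), and central semisimple elements are removed as
in Mostow's construction of the hull \cite{Mostow}. Treating $\Out(\Gamma)$ as
a quotient of an integral matrix group is close in spirit to \cite{Wehr2}.

\section{Prerequisites}\label{prereq}

We list the standard results which will be used. All of them are much older
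than \cite{BG}.

\subsection{Linear algebraic groups}

The identity component of $\bG$ is denoted by $\bG^\circ$. Recall that
homomorphisms of algebraic groups send unipotent elements to unipotent
elements. The following facts on complex linear algebraic groups are in
\cite[Chapters I--III]{Borel}.

\begin{itemize}
\item[\bf AG1:] A closed normal subgroup of $\bG$ is the kernel of a rational
representation of $\bG$. If both groups are defined over $\bbQ$, the
representation can be chosen over $\bbQ$. If $\bG$ is connected, the kernel of
the adjoint representation $\Ad$ is the center.

\item[\bf AG2:] Let $\bH$ be connected and solvable. Every rational
representation of $\bH$ can be put in triangular form. We call the characters
on the diagonal its \emph{weights}. The group $[\bH,\bH]$ is unipotent, and it
is the closure of $[\Delta,\Delta]$ for every dense subgroup $\Delta$.
We have $\bH=\bU\rtimes\bT$, where $\bU$ is the unipotent radical and $\bT$ is
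any maximal torus. In particular, a character of $\bH$ is determined by its
restriction to $\bT$. If $\bH$ is a commutative $\bbQ$-group, then $\bT$ is
unique and defined over $\bbQ$.

\item[\bf AG3:] A character of a torus which is trivial on the common kernel of
characters $\chi_1,\dots,\chi_k$ lies in the group generated by the $\chi_i$.
\end{itemize}

\subsection{Arithmetic groups}

If one of two commensurable subgroups of $\bG(\bbQ)$ is full, then so is the
other, since their closures have the same identity component. We use this
without further comment. We also need:

\begin{itemize}
\item[\bf AR1:] A $\bbQ$-defined homomorphism of $\bbQ$-groups maps full
subgroups to full subgroups.

\item[\bf AR2:] A full subgroup of $\GL(n,\bbQ)$ is finitely generated and is
conjugate in $\GL(n,\bbQ)$ to a subgroup of $\GL(n,\bbZ)$. The group
$\GL(n,\bbZ)$ has a torsion-free subgroup of finite index.

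\item[\bf AR3:] A finitely generated unipotent subgroup $U\le\GL(n,\bbQ)$ is
full. Every automorphism of $U$ extends to an algebraic automorphism of
$\ac U$.

\item[\bf AR4:] If $A,B\le\bG(\bbQ)$ are full and $B$ normalizes $A$, then $AB$
is full. In particular, direct products of full groups are full.
\end{itemize}

Statement AR1 is Borel's theorem \cite{Borel2}. For AR2 see
\cite[Chapter 4]{PR}. Statement AR3 belongs to Malcev's theory, see
\cite[Chapter II]{Rag} and \cite[Chapter 6]{Segal}. For AR4, the group
$A\rtimes B$ is arithmetic in $\ac A\rtimes\ac B$ (see \cite[Section 4.1]{PR}),
and one applies AR1 to the multiplication map.

\subsection{Polycyclic groups}

Subgroups and quotients of polycyclic-by-finite groups are
polycyclic-by-finite, hence finitely generated. A finitely generated group has
only finitely many subgroups of each finite index, so each of these contains a
characteristic subgroup of finite index. For a polycyclic-by-finite group
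$\Gamma$ we have:

\begin{itemize}
\item[\bf PG1:] $\Gamma$ embeds into $\GL(n,\bbZ)$ for some $n$
(Auslander \cite{Aus1}, Swan \cite{Swan}).
\item[\bf PG2:] The group ring $\bbZ\Gamma$ is left and right noetherian
(Hall \cite{Hall}).
\end{itemize}

\section{An integral representation of $\Aut(\Gamma)$}\label{secring}

In this section and the next, $\Gamma$ is an arbitrary polycyclic-by-finite
group. We first look for a representation whose weights have finite orbits
under $\Aut(\Gamma)$.

\begin{lemma}\label{chars}
There are a torsion-free characteristic subgroup $\Delta$ of finite index in
$\Gamma$, a finite set $\Phi\subset\Hom(\Delta,\bbC^*)$ and a
finite-dimensional complex representation $V$ of $\Delta$ such that:
\begin{itemize}
\item[i)] $\Phi$ contains the trivial character and is permuted by
$\Aut(\Gamma)$, and the values of its members are algebraic integers;
\item[ii)] $V$ has a triangular form with diagonal characters in $\Phi$, and
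$[\Delta,\Delta]$ acts faithfully on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
By PG1 we may assume $\Gamma\le\GL(n,\bbZ)$. The group
$\bH=\ac\Gamma^{\,\circ}$ is connected and solvable. Choose a torsion-free
characteristic subgroup $\Delta$ of finite index in $\Gamma$ which lies in
$\bH$. It is dense in $\bH$, so we may identify characters of $\bH$ with their
restrictions to $\Delta$. Let $\mathfrak d$ be the Lie algebra of $[\bH,\bH]$,
let $\Psi$ be the set of weights of $\Ad$ on $\mathfrak d$, and let $X$ be the
group of characters generated by $\Psi$.

For $\chi\in\Psi$ and $\delta\in\Delta$, the numbers $\chi(\delta)^{\pm1}$ are
eigenvalues of conjugation by $\delta^{\pm1}$ on the integral $n\times n$
matrices. So the values on $\Delta$ of all members of $X$ are algebraic
integers.

Let $\phi\in\Aut(\Gamma)$. By AG2 and AR3, its restriction to
$[\Delta,\Delta]$ extends to an algebraic automorphism $\hat\phi$ of
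$[\bH,\bH]$. By density,
$$\hat\phi(\delta x\delta^{-1})=\phi(\delta)\,\hat\phi(x)\,\phi(\delta)^{-1}
\qquad(\delta\in\Delta,\ x\in[\bH,\bH]).$$
Thus the differential of $\hat\phi$ is an isomorphism between the
representations $\Ad$ and $\Ad\circ\phi$ of $\Delta$ on $\mathfrak d$.
Hence $\Aut(\Gamma)$ permutes the finite set $\Psi$, and so it acts on $X$ with
finite orbits.

Let $\bT$ be a maximal torus of $\bH$, and let $\bS$ be the common kernel of
$\Psi$ in $\bT$. The group $\bH$ acts trivially on
$\mathrm{Lie}(\bH)/\mathfrak d$. So for $s\in\bS$ the semisimple map $\Ad(s)$
has only the eigenvalue $1$, which shows that $\bS$ is central. By AG1 there is
a rational representation $V$ of $\bH$ with kernel $\bS$. It is faithful on the
unipotent group $[\bH,\bH]$. Its weights are trivial on $\bS$, and hence lie in
$X$ by AG3 and AG2. Let $\Phi$ consist of the trivial character and the
$\Aut(\Gamma)$-orbits of these weights.
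\end{proof}

\begin{proposition}\label{ring}
There are characteristic subgroups $F\le\Delta$ of\/ $\Gamma$ and a ring $R$,
with additive group free abelian of finite rank, such that:
\begin{itemize}
\item[i)] $\Gamma$ is a subgroup of the unit group $R^*$ and spans $R$, and
every automorphism of\/ $\Gamma$ extends to a ring automorphism of $R$;
\item[ii)] $f-1$ is nilpotent in $R$ for every $f\in F$;
\item[iii)] $\Gamma/\Delta$ is finite, $\Delta/F$ is abelian, and
$\Aut(\Gamma)$ acts on $\Delta/F$ through a finite group.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\Delta,\Phi,V$ from Lemma \ref{chars}. The characters in $\Phi$ define a
ring homomorphism $\bbZ\Delta\to\bbC^\Phi$. Its kernel $I$ is an
$\Aut(\Gamma)$-invariant ideal. Let $F=\Delta\cap(1+I)$ be the common kernel of
$\Phi$ in $\Delta$. An automorphism which fixes each member of $\Phi$ acts
trivially on the abelian group $\Delta/F$. This gives iii).

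The commutative ring $\bbZ\Delta/I$ is generated by finitely many elements
integral over $\bbZ$, so its additive group is finitely generated. By PG2,
each $I^k/I^{k+1}$ is a finitely generated module over this ring. Therefore
$\bbZ\Delta/I^m$ is additively finitely generated for every $m$.

Fix $m\ge\max(2,\dim V)$, and suppose that $\delta\in\Delta\cap(1+I^m)$.
Since $\Phi$ contains the trivial character, $I$ lies in the augmentation ideal
$\mathfrak a$ of $\bbZ\Delta$. So $\delta-1\in\mathfrak a^2$, and the usual
isomorphism $\mathfrak a/\mathfrak a^2\cong\Delta/[\Delta,\Delta]$ gives
$\delta\in[\Delta,\Delta]$. On the other hand, $I$ acts on $V$ by strictly
triangular matrices, so $\delta$ acts trivially on $V$. Hence $\delta=1$.
We have shown that $\Delta$ embeds into $\bbZ\Delta/I^m$.

Let $J/I^m$ be the additive torsion subgroup of $\bbZ\Delta/I^m$. It is finite,
and $J$ is an $\Aut(\Gamma)$-invariant ideal contained in $I$. The subgroup
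$\Delta\cap(1+J)$ of the torsion-free group $\Delta$ is then finite, hence
trivial. Now $J\,\bbZ\Gamma$ is an $\Aut(\Gamma)$-invariant two-sided ideal of
$\bbZ\Gamma$, and we put
$$R:=\bbZ\Gamma/J\,\bbZ\Gamma=\bigoplus_\gamma\,(\bbZ\Delta/J)\,\gamma ,$$
where $\gamma$ runs through coset representatives for $\Delta$ in $\Gamma$.
The decomposition shows that $R$ is free abelian of finite rank and that
$\Gamma$ embeds into $R^*$. This proves i). Finally, $(f-1)^m\in I^m\subset J$
for $f\in F$, which is ii).
\end{proof}

\section{An arithmetic subgroup of $\Aut(\Gamma)$}\label{secaut}

Fix $F,\Delta,R$ as in Proposition \ref{ring}, and a $\bbZ$-basis of $R$.
Since $\Gamma$ spans $R$, the extension of an automorphism to $R$ is unique.
So we may regard $\Aut(\Gamma)$ as a subgroup of $\GL(r,\bbZ)$, where $r$ is
the rank of $R$. We put
$$\AGF:=\{\,\phi\in\Aut(\Gamma)\mid \phi(\gamma)\in F\gamma
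\text{ for all }\gamma\in\Gamma\,\}.$$

\begin{proposition}\label{findex}
The index of\/ $\Inn_\Gamma\cdot\AGF$ in $\Aut(\Gamma)$ is finite.
\end{proposition}

\begin{proof}
By Proposition \ref{ring} iii), the automorphisms which are trivial on both
$\Gamma/\Delta$ and $\Delta/F$ form a subgroup $A$ of finite index. Assign to
$\phi\in A$ the cocycle $\gamma\Delta\mapsto\phi(\gamma)\gamma^{-1}F$. This is
a homomorphism $A\to\mathrm Z^1(\Gamma/\Delta,\Delta/F)$ with kernel $\AGF$.
The conjugations by elements of $\Delta$ belong to $A$ and are mapped onto the
coboundaries. The claim follows because $\coh^1(\Gamma/\Delta,\Delta/F)$ is
finite, being finitely generated and annihilated by $|\Gamma/\Delta|$.
\end{proof}

\begin{proposition}\label{fullsub}
The group $\AGF$ is contained in a subgroup $B\le\Aut(\Gamma)$ which is full in
$\GL(r,\bbQ)$.
\end{proposition}

\begin{proof}
Left multiplication makes the unit group of $R\otimes\bbC$ a $\bbQ$-group whose
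group of integral points is $R^*$. Let $\bF$ be the closure of $F$ in this
group, and put $E=\bF\cap R^*$. Since $F$ is unipotent, it has finite index in
$E$ by AR3. As $\Gamma$ normalizes $E$, the product $E\Gamma$ is a group which
contains $\Gamma$ with finite index. In particular, it is finitely generated.

Let $\bB$ be the closure of $\AGF$ in $\GL(r,\bbC)$. Every $\phi\in\bB$ is an
algebra automorphism of $R\otimes\bbC$ with
$$\phi(\bF)\subset\bF,\qquad \phi(\gamma)\gamma^{-1}\in\bF
\quad(\gamma\in\Gamma),$$
because these conditions are closed and hold on $\AGF$. If $\phi\in\bB(\bbZ)$,
then $\phi$ also preserves $R^*$, and so $\phi(E)\subset E$ and
$\phi(\gamma)\gamma^{-1}\in E$. Thus $\bB(\bbZ)$ acts on $E\Gamma$ by
automorphisms. It permutes the finitely many subgroups of index
$[E\Gamma:\Gamma]$, so the stabilizer $B$ of $\Gamma$ has finite index in
$\bB(\bbZ)$. Since $\Gamma$ spans $R$, we have $\AGF\le B\le\Aut(\Gamma)$.
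Moreover $\ac B=\bB$, so $B$ is full.
\end{proof}

\section{Quotients of integral matrix groups}\label{secquot}

This section is independent of the two preceding ones. It contains the proof of
Theorem \ref{quot}.

\subsection{Unipotent-by-finite normal subgroups}

We begin with a well-known congruence subgroup property.

\begin{lemma}\label{csp}
Let $N\le\GL(n,\bbZ)$ be finitely generated and unipotent-by-finite. Then
$\GL(n,\bbZ)$ has a normal subgroup $K$ of finite index with
$K\cap\ac N\le N$.
\end{lemma}

\begin{proof}
By AR3, $N$ has finite index in $\ac N(\bbZ)$. So there is $k\ge1$ such that
$N$ contains the $k$-th power of every element of $\ac N(\bbZ)$. Choose an
integer $q\ge3$ with $q\binom{1/k}{j}\in\bbZ$ for $1\le j<n$, and let $K$ be the
kernel of reduction modulo $q$.

Let $u=1+qx\in K\cap\ac N$. The eigenvalues of $u$ are roots of unity, so those
of $x$ have absolute value at most $2/q<1$. The powers of the integral matrix
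$x$ thus tend to zero, and $x$ is nilpotent. The unipotent one-parameter group
$$u^t=\sum_{0\le j<n}\binom tj\,q^jx^j$$
is polynomial in $t$. It lies in $\ac N$ for $t\in\bbZ$, hence for all $t$. By
the choice of $q$ we have $u^{1/k}\in\ac N(\bbZ)$, and therefore $u\in N$.
\end{proof}

\begin{proposition}\label{unip}
Let $N$ be a finitely generated unipotent-by-finite normal subgroup of
$G\le\GL(n,\bbZ)$. Then there is a homomorphism $\rho:G\to\GL(n',\bbZ)$, for
some $n'$, which has kernel $N$ and maps full subgroups to full subgroups.
\end{proposition}

\begin{proof}
Let $\rho_1$ be a $\bbQ$-defined representation of $\ac G$ with kernel $\ac N$.
By AR1 and AR2, we may choose a basis in which $\rho_1(\ac G(\bbZ))$ is
integral. Take $K$ from Lemma \ref{csp}, and let $\rho_2$ be the regular
representation of the finite group $G/N(G\cap K)$. The representation
$\rho=\rho_1\oplus\rho_2$ of $G$ has kernel
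$$\ac N\cap N(G\cap K)=N\,(\ac N\cap G\cap K)=N .$$
If $B\le G$ is full, then so is $\rho(B)$, since its finite index subgroup
$\rho_1(B\cap K)\times\{1\}$ is full by AR1.
\end{proof}

\subsection{Abelian-by-finite normal subgroups}

In general one loses too much on dividing by $\ac N$. For example, let
$G\le\GL(3,\bbZ)$ be the unit group of a totally real cubic field, and let $N$
be an infinite cyclic subgroup. Then $G/N$ is infinite, while $\ac G/\ac N$ is
finite. We therefore change the embedding first. We divide by the maximal torus
of $\ac N$, and use a cocycle to record the part of $G$ which lay in that torus.

\begin{proposition}\label{abel}
Let $G,N,B$ be as in Theorem \ref{quot}, and assume that $N$ is
abelian-by-finite. Then there is an injective homomorphism
$\theta:G\to\GL(n',\bbZ)$, for some $n'$, such that $\theta(G)$ is full and
$\theta(N)$ is unipotent-by-finite.
\end{proposition}

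\begin{proof}
We construct $\theta$ as a pair $(\pi,\sigma)$.

\emph{The homomorphism $\pi$.} The group $\ac N^{\,\circ}$ is commutative. Its
unique maximal torus $\bT$ is defined over $\bbQ$ and normal in $\ac G$. Let
$\pi$ be a $\bbQ$-defined representation of $\ac G$ with kernel $\bT$. Then
$\pi(N)$ is unipotent-by-finite by AG2, and hence full by AR3. The group
$\pi(B)$ is full by AR1. By AR4, $\pi(N)\pi(B)$ is full, and therefore so is
$\pi(G)$.

\emph{The homomorphism $\sigma$.} The group $G$ is finitely generated, since
$N$ and $B$ are. It permutes the finitely many weight spaces of $\bT$ in
$\bbC^n$. Choose a torsion-free normal subgroup $G_0$ of finite index in $G$
which preserves each of them. Put
$$\mu=G/G_0,\qquad M=G_0\cap\bT,\qquad
L=\bigl(G_0/[G_0,G_0]\bigr)\otimes\bbQ .$$
Conjugation makes $L$ a finite-dimensional representation of the finite group
$\mu$.

The natural map $M\to L$ is injective. Indeed, if $x$ is in its kernel, then
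some positive power of $x$ lies in $[G_0,G_0]$, and so has determinant $1$ on
each weight space. But $x$ acts on each weight space by a scalar. These scalars
are therefore roots of unity, so $x$ has finite order, and $x=1$.

Let $W\le L$ be the span of the image of $M$. It is $\mu$-invariant, because
$M$ is normal in $G$. By Maschke's theorem there is a $\mu$-equivariant
projection $L\to W$. It gives a $G$-equivariant homomorphism $p:G_0\to W$ which
is injective on $M$. The group $p(G_0)$ is finitely generated and $p(M)$ spans
$W$, so $p(M)$ has finite index in $p(G_0)$. The inflation-restriction sequence
$$\coh^1(G,W)\longrightarrow\Hom(G_0,W)^\mu\longrightarrow\coh^2(\mu,W)=0$$
shows that $p$ extends to a cocycle $c:G\to W$. We obtain a homomorphism
$$\sigma:G\to W\rtimes\mu,\qquad g\mapsto(c(g),\,gG_0),$$
into the rational points of the $\bbQ$-group $(W\otimes\bbC)\rtimes\mu$. Its
image is finitely generated and unipotent-by-finite, hence full. Moreover,
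$\sigma$ is injective on $M$, and $\sigma(M)$ has finite index in $\sigma(G)$.

\emph{The pair $\theta=(\pi,\sigma)$.} The kernel of $\theta$ lies in
$\bT\cap G_0=M$, so it is trivial. The image $\theta(G)$ projects onto $\pi(G)$
and contains $\theta(M)=\{1\}\times\sigma(M)$. Hence its index in the full
group $\pi(G)\times\sigma(G)$ is at most $[\sigma(G):\sigma(M)]$, and
$\theta(G)$ is full. The group $\theta(N)\le\pi(N)\times\sigma(G)$ is
unipotent-by-finite. By AR2, a change of basis makes $\theta(G)$ integral.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{quot}]
Put $N_0=N\cap\ac N^{\,\circ}$. This subgroup is normal in $G$ and has finite
index in $N$. Since $\ac N^{\,\circ}$ is connected and solvable, the finitely
generated group $[N_0,N_0]$ is unipotent. Apply Proposition \ref{unip} to
$[N_0,N_0]$, and replace $G,N,B$ by their images. This preserves the hypotheses
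and the quotient $G/N$, and $N$ is now abelian-by-finite.

By Proposition \ref{abel} we may then assume that $G$ is full and that $N$ is
unipotent-by-finite. A second application of Proposition \ref{unip} identifies
$G/N$ with the full group $\rho(G)$. So $G/N$ is arithmetic.
\end{proof}

\section{The arithmeticity of $\Out(\Gamma)$}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $G=\Aut(\Gamma)$ as a subgroup of $\GL(r,\bbZ)$, as in Section
\ref{secaut}. Its normal subgroup $N=\Inn_\Gamma$ is a quotient of $\Gamma$,
and hence polycyclic-by-finite. Proposition \ref{fullsub} gives a full subgroup
$B\le G$ containing $\AGF$. By Proposition \ref{findex}, $NB$ has finite index
in $G$. Theorem \ref{quot} now shows that $\Out(\Gamma)=G/N$ is an arithmetic
group.
\end{proof}

\end{document}
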